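\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\title[A short proof of boundedness for regular del Pezzo surfaces]
{A short proof of the boundedness of regular del Pezzo surfaces over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G17, 14J26, 14J45.}
\keywords{del Pezzo surfaces, imperfect fields, very ampleness, boundedness.}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ok}{\overline{k}}
\newcommand{\red}{{\operatorname{red}}}
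\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\begin{abstract}
Let $X$ be a regular del Pezzo surface over a field $k$ of characteristic $p>0$.
Tanaka showed that $|-12K_X|$ is very ample, bounded $K_X^2$ in terms of $[k:k^p]$,
and deduced that the geometrically integral $X$ form a bounded family.
We give a short proof of all three statements from classical results,
with a slightly smaller bound for $K_X^2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fano varieties enter the minimal model program as generic fibres of Mori fibre spaces.
When the total space is terminal and the relative dimension is two,
the generic fibre is a {\em regular del Pezzo surface}:
a regular projective surface $X$ over a field $k$ with $H^0(X,\MO_X)=k$ and $-K_X$ ample.
In positive characteristic this field is usually imperfect.
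Then $X\times_k\ok$ can be non-normal or even non-reduced,
and the classical theory of del Pezzo surfaces does not apply to it.

The basic boundedness results for these surfaces are due to Tanaka
\cite[Theorems 1.1, 1.2 and 1.4]{Tan24}.
Our aim is to prove them in a simpler way.
The first two are as follows.

\begin{thm}[Theorem \ref{t-va}]\label{i-va}
If $X$ is a regular del Pezzo surface over a field $k$ of characteristic $p>0$,
then $|-mK_X|$ is very ample over $k$ for every $m\geq 12$.
\end{thm}

\begin{thm}[Theorem \ref{t-vol}]\label{i-vol}
A regular del Pezzo surface $X$ over a field $k$ of characteristic $p>0$ satisfies
\begin{enumerate}
\item $K_X^2\leq\max\{9,2^{2r+1}\}$ when $[k:k^p]=p^r<\infty$, and
\item $K_X^2\leq 9$ when $X$ is geometrically reduced.
\end{enumerate}
\end{thm}

Our argument gives (1) with $3\cdot 2^{2r-1}$ in place of $2^{2r+1}$.
The third result is the last sentence of the next theorem.

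\begin{thm}[Theorem \ref{t-bdd}]\label{i-bdd}
For each $v>0$ there is a flat projective morphism $\mathcal X\to T$ of projective $\Z$-schemes
such that every regular del Pezzo surface $X$ with $K_X^2\leq v$, over any field $k$,
is $k$-isomorphic to $\mathcal X\times_T\Spec k$ for some morphism $\Spec k\to T$.
For $v=9$, this family contains all geometrically reduced regular del Pezzo surfaces.
\end{thm}

The proof in \cite{Tan24} rests on three earlier papers.
It uses the canonical bundle formula of \cite{PW22},
the theory of the Frobenius length of geometric non-normality and of the thickening exponent from \cite{Tan21},
and the classification of base changes and the bounds on the Frobenius length from \cite{BT22}.
To these it adds extremal contractions over imperfect fields, a Galois argument,
a table of fourteen cases, and Chow varieties.
The present proof depends on none of these four papers.
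Apart from textbook material, it uses only the four classical facts in Subsection \ref{ss-known}.

\subsection{Description of proofs}

Let $Z$ be the normalisation of $(X\times_k\ok)_{\red}$, and let $L$ be the pullback of $-K_X$ to $Z$.

\subsubsection{Sketch of Theorem \ref{i-va}}
We go from $X$ towards $Z$ by adjoining one $p$-th root $\theta$ of a constant at a time and normalising.
Call such a step {\em essential} if $d\theta$ vanishes along a curve.
The other steps are mere extensions of the base field.
If there are $n$ essential steps, then $-K_Z-L$ is linearly equivalent to a divisor $D$
which is $p-1$ times a sum of $n$ nonzero effective divisors.
One extremal ray on the minimal resolution of $Z$ shows that $L\cdot D\leq 2$, whence
\[
n(p-1)\leq 2 \qquad\text{and so}\qquad p^n\leq 4.
\]
Descending a base point free linear system through an essential step costs a factor $p$.
It follows that $|-qK_X|$ is base point free for some $q\leq 4$.
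Frobenius and a Koszul complex on $\PP^2$ then give very ampleness.

\subsubsection{Sketch of Theorem \ref{i-vol}}
An essential step divides the volume by at most $p^{r-1}$, and the other steps preserve it.
Thus the single integer $n$ does the work of both invariants of \cite{Tan21},
and it remains to bound $L^2$.
We do this without listing the pairs $(Z,D)$.
Only one curve $C$ on a Hirzebruch surface matters.
If $C$ is contracted in $Z$, then the first essential step supplies a Cartier divisor of degree at most four,
which forces $L^2\leq 4$.
Otherwise the adjunction formula for the image of $C$ in $X$ gives $C^2\geq -2$, which forces $L^2\leq 6$.

\subsubsection{Sketch of Theorem \ref{i-bdd}}
The proof of very ampleness also shows that the direct image of $\MO(-12K_X)$ on $\PP^2$ is globally generated.
Its Chern classes therefore satisfy $c_2\leq c_1^2$.
This bounds $\chi(X,\MO_X)$, and hence the Hilbert polynomial of $X$.

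\subsection{Related results}

Bernasconi and Martin extended Tanaka's results to canonical del Pezzo surfaces \cite{BM24}.
They obtain very ampleness from an effective vanishing theorem,
but for global generation and for volumes they rely on \cite{BT22}, \cite{Tan21} and \cite{Tan24}.
Recently Tanaka proved that regular del Pezzo surfaces are bounded when $r$ is bounded,
and that they are unbounded over fields with $r=\infty$ and $p\in\{2,3\}$ \cite{Tan26}.
Bhutani, Tanaka and Waldron extended the former statement to $\epsilon$-lc weak del Pezzo surfaces \cite{BTW26}.
Both papers take results of \cite{Tan24} as input, and both bound $\chi(X,\MO_X)$ by means of inseparable torsors.
In particular, Theorem \ref{i-bdd} for general $v$ also follows from \cite{Tan26}.

Several of our steps have earlier sources.
The overall plan of working on $Z$ and descending sections by $p$-th powers is that of \cite{Tan24}.
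Towers of normalised base changes of degree $p$ appear in \cite{Tan18},
and the growth of the field of constants is estimated as in \cite{Tan21} and \cite[Lemma 3.1]{BTW26}.
Lemma \ref{l-step} is the degree $p$ case of the formula of Tate \cite{Tat52}
and Patakfalvi--Waldron \cite{PW22} (see also \cite{Sch09}); we include a direct proof.
The extremal ray argument in Proposition \ref{p-W} goes back to Reid \cite{Rei94}
and is used in \cite{PW22} and \cite{BT22}.
Elliptic cones are excluded there by Schr\"oer's observation on torsion in local class groups \cite{Sch08}.
Lemma \ref{l-criterion} is a variant for surfaces of the Frobenius method of Smith \cite{Smi97}
and Keeler \cite{Kee08}, which \cite{Tan24} adapts to imperfect fields.
What we add is the count of essential steps as a substitute for the theory of \cite{Tan21},
the direct bound for $L^2$ in Proposition \ref{p-L2},
and the Chern class argument in Section \ref{s-bdd}.

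\section{Preliminaries}

\subsection{Notation}

The following conventions are in force throughout.

\begin{enumerate}
\item A {\em surface} is an integral separated two-dimensional scheme of finite type over a field.
Its function field is written $K(-)$.
A {\em divisor} is a Weil divisor with integer coefficients.
\item A field $k$ of characteristic $p>0$ is {\em $F$-finite} if $[k:k^p]<\infty$.
The degree $[k:k^p]$ is unchanged by finite extensions and by separable algebraic extensions.
\item Let $V$ be a normal projective surface.
The field $H^0(V,\MO_V)$ is algebraically closed in $K(V)$,
and intersection numbers on $V$ are always computed over this field.
The class $K_V$ is that of the dualising sheaf.
It does not change if the base field is replaced by a subfield of finite index.
\item To pull back a divisor along a surjective integral morphism of normal surfaces,
we pull back its restriction to the regular locus and take the closure.
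This preserves linear equivalence, and it sends nonzero effective divisors to nonzero effective divisors.
\end{enumerate}

\subsection{Summary of known results}\label{ss-known}

We shall quote the following facts.

\begin{enumerate}
\item[(K1)] Let $W$ be a smooth projective surface over an algebraically closed field.
If $N$ is a nef divisor and $K_W+N$ is not nef, then $(K_W+N)\cdot F<0$ for a curve $F$ which is
a $(-1)$-curve, or a line on $W\simeq\PP^2$, or a fibre of a $\PP^1$-bundle structure on $W$.
This is Mori's cone theorem together with his description of extremal rays on surfaces
\cite[Chapters 1 and 2]{Mor82}.
\item[(K2)] Let $W$ be a smooth projective surface over an algebraically closed field with $-K_W$ nef and big.
Then $K_W^2\leq 9$ and $|-2K_W|$ is base point free.
If $-K_W$ is ample, then $|-3K_W|$ is very ample (\cite{Dem80}; see also \cite{HW81}).
\item[(K3)] A normal variety $V$ over an $F$-finite field $k$ is geometrically normal if $V\times_k k^{1/p}$ is normal.
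By Serre's criterion, this follows from the corresponding test for geometric regularity
\cite[Tag 07E5]{Stacks}, applied in codimension at most one.
\item[(K4)] The Frobenius morphism of a regular scheme of characteristic $p$ is flat \cite{Kun69}.
\end{enumerate}

\begin{rem}\label{r-reduce}
Let $X$ be a regular del Pezzo surface over a field $k$ of characteristic $p>0$.
It descends to a finitely generated, hence $F$-finite, subfield of $k$,
and the descended surface is regular del Pezzo by faithful flatness.
The base change of $X$ to the separable closure of $k$ is also a regular del Pezzo surface.
Neither operation affects $K_X^2$, geometric reducedness, the numbers $h^i(X,\MO_X(mK_X))$,
or base point freeness and very ampleness of $|-mK_X|$.
When studying these, we may therefore assume that $k$ is $F$-finite and separably closed.
If $k$ is $F$-finite to begin with, only the second operation is needed, and $[k:k^p]$ is preserved.
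\end{rem}

\section{Base change to the algebraic closure}\label{s-bc}

This section contains everything we need about the normalised base change $Z$.
In Subsection \ref{ss-tower} we compare $Z$ with $X$ through a tower of morphisms of degree $p$.
In Subsection \ref{ss-W} we show that at most two steps of the tower are essential.

\subsection{A tower of degree $p$ extensions}\label{ss-tower}

We begin with a single step.

\begin{lem}\label{l-step}
Let $U$ be a normal projective surface over a field $l=H^0(U,\MO_U)$ of characteristic $p>0$.
Take $\theta\in l^{1/p}\setminus l$, and let $f:V\to U$ be the normalisation of $U$ in $K(U)(\theta)$.
Then there is an effective divisor $E$ on $V$ such that
\[
K_V+(p-1)E\sim f^*K_U,
\]
and such that $V\simeq U\times_l l(\theta)$ if $E=0$.
\end{lem}

\begin{proof}
The morphism $f$ is finite and purely inseparable of degree $p$.
Over a point of codimension one it is given by a finite extension $R\subset S$ of discrete valuation rings,
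for which either the ramification index or the residue degree is $p$.
Let $u\in S$ be a uniformiser in the first case, and a lift of a generator of the residue field extension in the second.
Then $u^p\in S\cap K(U)=R$, and $1,u,\dots,u^{p-1}$ is an $R$-basis of $S$ by Nakayama's lemma.
Hence, outside a finite set, $U$ is covered by regular affine open subsets $\Spec R$
whose preimages $\Spec S$ have such a basis.

On one of these charts, let $I$ be the kernel of the multiplication map $S\otimes_RS\to S$.
Putting $\varepsilon:=u\otimes1-1\otimes u$ and letting $S$ act on the second factor, we have
\[
S\otimes_RS=S[\varepsilon]/(\varepsilon^p),\qquad I=(\varepsilon).
\]
In particular $\Omega_{S/R}=I/I^2$ is invertible.
Set $\omega_{S/R}:=\Hom_R(S,R)$.
Under the identification $S\otimes_RS=\Hom_R(\omega_{S/R},S)$,
the $S$-linear maps are exactly the elements killed by $I$. Thus
\[
\Hom_S(\omega_{S/R},S)=\Ann(I)=I^{p-1}\simeq (I/I^2)^{\otimes(p-1)}.
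\]
These isomorphisms are canonical, so they glue.
By duality for $f$, we get $\MO_V(f^*K_U-K_V)\simeq\Omega_{V/U}^{\otimes(p-1)}$ outside a finite set.
The global section $d\theta$ of $\Omega_{V/U}$ is nonzero, because $\theta$ generates $K(V)$ over $K(U)$.
We let $E$ be its divisor of zeros.

Suppose that $E=0$.
On each chart, $\theta\otimes1-1\otimes\theta$ generates $I/I^2$,
so it generates $S[\varepsilon]/(\varepsilon^p)$ as an $S$-algebra.
Hence $R[\theta]\otimes_RS\to S\otimes_RS$ is surjective, and $R[\theta]=S$ by faithful flatness.
So the map $\MO_U\otimes_l l(\theta)\to f_*\MO_V$ of reflexive sheaves of rank $p$
is an isomorphism outside a finite set, and therefore everywhere.
\end{proof}

\begin{nota}\label{n-tower}
Let $k$ be a separably closed field of characteristic $p>0$ with $[k:k^p]=p^r<\infty$,
and let $X$ be a regular del Pezzo surface over $k$.
Let $Z$ be the normalisation of $(X\times_k\ok)_{\red}$.
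Its function field is the compositum $K(X)\ok$, which is purely inseparable over $K(X)$.
The morphism $g:Z\to X$ is a homeomorphism, and
\[
L:=-g^*K_X
\]
is an ample Cartier divisor.

Since $\ok=\bigcup_e k^{1/p^e}$, the finite morphism $Z\to X\times_k\ok$
descends to a finite morphism $Z'\to X\times_kk'$ for some $k'=k^{1/p^e}$ with $e\geq1$.
By faithful flatness, $Z'$ is normal, $H^0(Z',\MO_{Z'})=k'$, and $K(Z')=K(X)k'$.
Refine $k\subset k^{1/p}\subset k'$ to a finite chain of extensions of degree $p$.
Take the composita with $K(X)$, discard repetitions, and normalise $X$ in the remaining fields.
We obtain finite morphisms of degree $p$
\[
Z'=X_N\to\cdots\to X_1\to X_0=X,
\]
with $K(X_s)=K(X)k^{1/p}$ for some $0\leq s\leq N$.

Set $k_i:=H^0(X_i,\MO_{X_i})=K(X_i)\cap\ok$.
By construction $K(X_i)=K(X_{i-1})(\theta_i)$ for some $\theta_i\in k_{i-1}^{1/p}\setminus k_{i-1}$,
so Lemma \ref{l-step} gives an effective divisor $E_i$ on $X_i$.
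Let $D_i$ be its pullback to $Z$.
We call the index $i$ {\em essential} if $E_i\neq0$, and we denote by $n$ the number of essential indices.
As $Z=X_N\times_{k_N}\ok$, adding up the formulas of Lemma \ref{l-step} gives
\begin{equation}\label{e-D}
K_Z+D+L\sim0,\qquad\text{where}\quad D:=(p-1)\sum_{i=1}^N D_i.
\end{equation}
\end{nota}

\begin{prop}\label{p-tower}
In the situation of Notation \ref{n-tower}, we have the following.
\begin{enumerate}
\item If $|aL|$ is base point free, then so is $|-p^naK_X|$.
\item There is a number $0<\lambda\leq p^{n(r-1)}$ such that $A\cdot B=\lambda\,(g^*A\cdot g^*B)$
for all divisors $A$ and $B$ on $X$. If $X$ is geometrically reduced, then $\lambda=1$.
\item Every divisor on $Z$ becomes Cartier after multiplication by a power of $p$.
\item If $n>0$, then $pD_i$ is Cartier for the smallest essential index $i$.
\end{enumerate}
\end{prop}

\begin{proof}
The morphism $Z\to X_N$ and the non-essential steps are extensions of the base field.
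They affect neither base point freeness nor intersection numbers.
For (1) and (2), it is thus enough to examine an essential step $f:X_i\to X_{i-1}$.

Since $X_{i-1}$ is normal, it contains the $p$-th powers of the local functions on $X_i$ in its structure sheaf.
So, for an invertible sheaf $\mathcal A$ on $X_{i-1}$,
the $p$-th power of a section of $f^*\mathcal A$ is a section of $\mathcal A^{\otimes p}$ with the same zero set.
This proves (1).

By the projection formula, the intersection number of two Cartier divisors on $X_{i-1}$
is $[k_i:k_{i-1}]/p$ times that of their pullbacks to $X_i$.
This factor is at most $p^{r-1}$, because $k_i\subset k_{i-1}^{1/p}$.
If $X$ is geometrically reduced, then $Z\to X\times_k\ok$ is birational, so $\lambda=1$.
This proves (2).

Let $P$ be a prime divisor on $Z$ or on some $X_i$, and let $t$ be a uniformiser at its generic point.
The image of $P$ in the regular surface $X$ is a Cartier divisor.
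Its pullback is $aP$, where $a$ is the ramification index.
If $t^{p^j}\in K(X)$, then $a$ divides $p^j$, and so $p^jP$ is Cartier.
Such a $j$ always exists, which proves (3).

On $X_i$ with $i\leq s$ we can take $j=1$.
For (4), it therefore suffices to show that $n=0$ whenever no $i\leq s$ is essential.
In that case $X_s=X\times_kk_s$ with $k_s\supset k^{1/p}$, so $X\times_kk^{1/p}$ is normal.
By (K3) we have $Z=X\times_k\ok$.
Then (\ref{e-D}) gives $D\sim0$, and hence $n=0$.
\end{proof}

\subsection{The minimal resolution}\label{ss-W}

We keep Notation \ref{n-tower}.
Let $\mu:W\to Z$ be the minimal resolution, and set $L_W:=\mu^*L$.
By (\ref{e-D}), there is a divisor $\Delta$ on $W$ with
\begin{equation}\label{e-Delta}
K_W+\Delta+L_W\sim0,\qquad \mu_*\Delta=D.
\end{equation}
Since $K_W$ is $\mu$-nef and $D$ is effective, the negativity lemma shows that $\Delta$ is effective.

\begin{prop}\label{p-W}
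We are in one of the following cases.
\begin{enumerate}
\item $n=0$ and $L_W\sim-K_W$.
\item $W=Z\simeq\PP^2$, and $L$ has degree one or two.
\item $W$ is a $\PP^1$-bundle over $\PP^1$ whose fibres $F$ satisfy $L_W\cdot F=1$.
The divisor $\Delta$ is the sum of a section $C$ and $b\geq 0$ fibres, and $L_W\cdot C=2-b$.
\end{enumerate}
In cases (2) and (3) we have $L\cdot D=2$, and $(p,n)$ is $(2,1)$, $(2,2)$ or $(3,1)$.
\end{prop}

\begin{proof}
If $\Delta=0$, then $D=0$ and (1) holds.
Suppose that $\Delta\neq0$.
Then $K_W+L_W\sim-\Delta$ is not nef, so (K1) gives a curve $F$ with $L_W\cdot F<-K_W\cdot F$.
If $F$ were a $(-1)$-curve, we would have $L_W\cdot F=0$,
and the minimal resolution $\mu$ would contract $F$, which is impossible.
If $F$ is a line on $\PP^2$, then (2) holds and $L\cdot D=2$.

There remains the case where $F$ is a fibre of a $\PP^1$-bundle over a curve of some genus $\gamma$.
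A general fibre is not contracted by $\mu$, so $0<L_W\cdot F<2$.
Hence $L_W\cdot F=\Delta\cdot F=1$, and $\Delta$ is the sum of a section $C$ and $b\geq0$ fibres.
By adjunction,
\[
2-2\gamma=-(K_W+C)\cdot C=L_W\cdot C+b=L_W\cdot\Delta=L\cdot D\geq 0.
\]
If $\gamma=0$, then (3) holds and $L\cdot D=2$.

Suppose that $\gamma=1$.
Then $L_W\cdot C=0$, so $\mu$ contracts the elliptic curve $C$.
Choose a difference $G$ of two fibres such that $\MO_W(G)|_C$ has prime order different from $p$.
By Proposition \ref{p-tower}(3), some $p^j\mu_*G$ is Cartier.
Its pullback differs from $p^jG$ by an exceptional divisor which has degree zero on every exceptional curve.
By negative definiteness, $p^jG=\mu^*(p^j\mu_*G)$.
Thus $\MO_W(p^jG)|_C$ is trivial, contrary to the choice of $G$.

Finally, $L\cdot D_i$ is a positive integer for each essential $i$.
So the equality $(p-1)\sum_i L\cdot D_i=2$ implies that $1\leq n(p-1)\leq2$.
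\end{proof}

\section{Very ampleness}\label{s-va}

In this section we prove Theorem \ref{i-va}.
We first show how to pass from base point freeness to very ampleness,
and then apply the results of Section \ref{s-bc}.

\subsection{A criterion via projection to the plane}

The second assertion of the next lemma will be used in Section \ref{s-bdd}.

\begin{lem}\label{l-criterion}
Let $X$ be a regular projective surface over an $F$-finite field $k$, and set $Y:=X\times_k\ok$.
Let $H$ be an ample divisor with $|H|$ base point free, and let $M$ be a divisor such that $M-K_X-3H$ is ample.
\begin{enumerate}
\item $|M|$ is very ample over $k$.
\item There is a finite morphism $\pi:Y\to\PP^2_{\ok}$ with $\pi^*\MO(1)\simeq\MO_Y(H)$
such that $\cG:=\pi_*\MO_Y(M)$ is a globally generated vector bundle.
\end{enumerate}
\end{lem}

\begin{proof}
Three general sections of $\MO_Y(H)$ define a finite morphism $\pi:Y\to\PP^2_{\ok}$.
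It is flat, since $Y$ is Cohen--Macaulay of pure dimension two.

Let $\Phi:X\to X$ be the $e$-th iterate of the absolute Frobenius morphism.
It is finite, and it is faithfully flat by (K4).
Hence $\MO_X$ is a subbundle of the vector bundle $\Phi_*\MO_X$, and we get a surjection
\[
\cV:=(\Phi_*\MO_X)^{\vee}\otimes\MO_X(M)\to\MO_X(M).
\]
By Serre duality and the projection formula, the dual of $H^i(X,\cV(-jH))$ is isomorphic as a group to
\[
H^{2-i}\bigl(X,\MO_X(-p^e(M-K_X-jH))\bigr).
\]
The divisor $M-K_X-jH$ is ample for $j\leq3$.
By Serre duality and Serre vanishing, we can fix $e$ so that these groups are zero for $i\in\{1,2\}$ and $j\in\{1,2,3\}$.
Pulling $\cV$ back to $Y$ and pushing it forward by $\pi$,
we obtain a vector bundle $\cF$ on $\PP^2_{\ok}$ which surjects onto $\cG$
and satisfies $H^i(\cF(-j))=0$ for the same $i$ and $j$.

Let $\Sigma\subset\PP^2_{\ok}$ be a subscheme of length two.
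It is the complete intersection of a line and a conic, so there is an exact sequence
\[
0\to\cF(-3)\to\cF(-1)\oplus\cF(-2)\to I_\Sigma\otimes\cF\to0.
\]
Therefore $H^1(I_\Sigma\otimes\cF)=0$, and $H^0(\cF)\to H^0(\cF|_\Sigma)$ is surjective.
The same then holds for the quotient $\cG$, which proves (2).

Equivalently, $H^0(Y,\MO_Y(M))$ surjects onto the sections of $\MO_Y(M)$ over the finite scheme $\pi^{-1}(\Sigma)$.
Every subscheme of $Y$ of length two lies in some $\pi^{-1}(\Sigma)$.
So $\MO_Y(M)$ separates points and tangent vectors, and it is very ample \cite[II, Proposition 7.3]{Har77}.
Very ampleness descends along $k\subset\ok$, which proves (1).
\end{proof}

\subsection{Anti-pluricanonical systems}

We now produce a divisor $H$ to which the criterion applies.

\begin{thm}\label{t-va}
Let $X$ be a regular del Pezzo surface over a field $k$ of characteristic $p>0$.
Then $|-qK_X|$ is base point free for some $q\in\{2,3,4\}$,
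and $|-mK_X|$ is very ample over $k$ for every $m\geq12$.
\end{thm}

\begin{proof}
By Remark \ref{r-reduce}, we may use Notation \ref{n-tower}.
Since $\mu_*\MO_W=\MO_Z$, the system $|aL|$ is base point free whenever $|aL_W|$ is.
In case (1) of Proposition \ref{p-W}, this holds for $a=2$ by (K2), and $n=0$.
In cases (2) and (3) it holds for $a=1$,
because nef divisors on $\PP^2$ and on Hirzebruch surfaces are base point free;
here $p^n\in\{2,3,4\}$.
By Proposition \ref{p-tower}(1), we may take $q:=p^na$.

Now apply Lemma \ref{l-criterion} to $H:=-qK_X$ and $M:=-mK_X$.
The divisor $M-K_X-3H=-(m+1-3q)K_X$ is ample for $m\geq 12$.
\end{proof}

\section{Boundedness of volumes}\label{s-vol}

The goal of this section is Theorem \ref{i-vol}.
In view of Proposition \ref{p-tower}(2), the point is to bound $L^2$.

\begin{prop}\label{p-L2}
In the situation of Notation \ref{n-tower}, we have $L^2\leq 9$ if $n=0$.
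If $n>0$, then either $p=3$ and $L^2\leq3$, or $p=2$ and $L^2\leq6$.
\end{prop}

\begin{proof}
We go through the cases of Proposition \ref{p-W}.
Case (1) is the case $n=0$, and then $L^2=K_W^2\leq9$ by (K2).
In case (2) we have $L^2\leq4$; if moreover $p=3$, then $D$ has even degree, so $L^2=1$.
From now on we are in case (3).

Suppose first that $\mu$ contracts $C$.
Take $i$ as in Proposition \ref{p-tower}(4), and consider the Cartier divisor $G:=\mu^*(pD_i)$.
The divisor $G-(G\cdot F)L_W$ has degree zero on $C$ and on $F$, so it is numerically trivial.
Intersecting it with $L_W$ gives
\[
(G\cdot F)\,L^2=p\,L\cdot D_i.
\]
Thus $L^2$ divides the positive integer $p\,L\cdot D_i$.
Since $(p-1)L\cdot D_i\leq L\cdot D=2$, this integer is at most $3$ for $p=3$ and at most $4$ for $p=2$.

Suppose next that $\mu$ does not contract $C$.
Then $\mu(C)$ has coefficient one in $D$, so $p=2$.
By (\ref{e-Delta}),
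\[
8=K_W^2=(L_W+\Delta)^2=L^2+4+C^2+2b.
\]
Hence $L^2\leq4-C^2$, and it suffices to prove that $C^2\geq-2$.
We may assume that $C^2<0$.
Then $C$ is the only negative curve on $W$, so $W=Z$.
Set $\Gamma:=g(C)$, and write $g^*\Gamma=aC$ with $a\in\Z_{>0}$.
Both $K_X\cdot\Gamma$ and $\Gamma^2=\lambda a^2C^2$ are negative.
Being degrees of invertible sheaves on $\Gamma$, both are divisible by $d:=[H^0(\Gamma,\MO_\Gamma):k]$.
On the other hand, adjunction on $X$ gives
\[
K_X\cdot\Gamma+\Gamma^2=-2\chi(\Gamma,\MO_\Gamma)\geq-2d.
\]
Therefore $\Gamma^2=K_X\cdot\Gamma=-d$.
Pulling back the first equality to $Z$ by Proposition \ref{p-tower}(2), we get
$aC^2=-L\cdot C=b-2\geq-2$.
So $C^2\geq-2$.
\end{proof}

\begin{thm}\label{t-vol}
Let $X$ be a regular del Pezzo surface over a field $k$ of characteristic $p>0$.
\begin{enumerate}
\item If $p\geq5$, or if $X$ is geometrically reduced, then $K_X^2\leq9$.
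\item If $p=3$ and $[k:k^3]=3^r<\infty$, then $K_X^2\leq\max\{9,3^r\}$.
\item If $p=2$ and $[k:k^2]=2^r<\infty$, then $K_X^2\leq\max\{9,3\cdot2^{2r-1}\}$.
\end{enumerate}
Consequently $K_X^2\leq\max\{9,3\cdot 2^{2r-1}\}\leq\max\{9,2^{2r+1}\}$ whenever $[k:k^p]=p^r<\infty$.
\end{thm}

\begin{proof}
By Remark \ref{r-reduce}, we may use Notation \ref{n-tower}.
Proposition \ref{p-tower}(2) gives $K_X^2=\lambda L^2$ with $\lambda\leq p^{n(r-1)}$.
If $n=0$ or if $X$ is geometrically reduced, then $\lambda\leq 1$, and $K_X^2\leq9$ by Proposition \ref{p-L2}.
This covers the case $p\geq5$.

If $n>0$, then $k$ is imperfect, so $r\geq1$.
By Propositions \ref{p-W} and \ref{p-L2}, there are two possibilities.
Either $p=3$, $n=1$ and $K_X^2\leq3^{r-1}\cdot3$,
or $p=2$, $n\leq2$ and $K_X^2\leq2^{2(r-1)}\cdot6$.
\end{proof}

\begin{rem}
The number $\lambda$ is the length of the local ring of $X\times_k\ok$ at its generic point,
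which is written $p^{\epsilon(X/k)}$ in \cite{Tan24}.
So Proposition \ref{p-L2} also recovers the bounds given there in terms of the thickening exponent $\epsilon(X/k)$.
\end{rem}

\section{Boundedness of regular del Pezzo surfaces}\label{s-bdd}

We finish by proving Theorem \ref{i-bdd}.
What remains to be controlled is the Hilbert polynomial of the embedding by $|-12K_X|$
and the dimension of its target.
Both can be read off from the vector bundle in Lemma \ref{l-criterion}(2).

\begin{lem}\label{l-chi}
Fix $v>0$.
As $X$ ranges over the regular del Pezzo surfaces with $K_X^2\leq v$ over all fields,
the integers $\chi(X,\MO_X)$ and $h^0(X,\MO_X(-12K_X))$ take only finitely many values.
\end{lem}

\begin{proof}
In characteristic zero, $X$ is smooth, and these integers are $1$ and $1+78K_X^2$ by Kodaira vanishing.
In characteristic $p>0$, we may assume that $k$ is $F$-finite (Remark \ref{r-reduce}).
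Take $q$ as in Theorem \ref{t-va},
and let $\cG$ be the bundle given by Lemma \ref{l-criterion}(2) for $H=-qK_X$ and $M=-12K_X$.
Write $\rho$ for its rank and $c_1,c_2\in\Z$ for its Chern classes.
Computing $\chi(\cG(t))$ by Riemann--Roch on $X$ and on $\PP^2$, we find
\[
\chi(X,\MO_X)+\frac{(qt+12)(qt+13)}{2}K_X^2
=\rho\,\frac{(t+1)(t+2)}{2}+c_1t+\frac{c_1(c_1+3)}{2}-c_2.
\]
The coefficients of $t^2$ and $t$ give
\[
\rho=q^2K_X^2\leq16v,\qquad 0<c_1=\frac{q(25-3q)}{2}K_X^2\leq26v.
\]
As $\cG$ is globally generated, so is $\MO_{\PP(\cG)}(1)$,
and its top self-intersection number $c_1^2-c_2$ is non-negative.
The constant terms now give
\[
\chi(X,\MO_X)\geq-\frac{c_1^2}{2}-78v.
\]
We also have $\chi(X,\MO_X)\leq1$, since $h^2(X,\MO_X)=h^0(X,\MO_X(K_X))=0$.

The restriction of $\cG$ to a line $\ell$ is a sum of $\rho$ invertible sheaves
whose degrees are non-negative and add up to $c_1$. Hence
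\[
h^0(X,\MO_X(-12K_X))=h^0(\cG)\leq\sum_{j\geq0}h^0(\cG(-j)|_\ell)\leq(c_1+1)(c_1+\rho).
\qedhere
\]
\end{proof}

\begin{thm}\label{t-bdd}
Fix $v>0$.
There is a flat projective morphism $\mathcal X\to T$ of projective $\Z$-schemes
such that each regular del Pezzo surface $X$ over a field $k$ with $K_X^2\leq v$
is the base change of $\mathcal X$ along some morphism $\Spec k\to T$.
If $v\geq 9$, this applies to every geometrically reduced regular del Pezzo surface.
\end{thm}

\begin{proof}
By Theorem \ref{t-va}, or by (K2) in characteristic zero,
$|-12K_X|$ embeds $X$ into $\PP^h_k$, where $h:=h^0(X,\MO_X(-12K_X))-1$.
The Hilbert polynomial of the image is
\[
P(t)=\chi(X,\MO_X)+6t(12t+1)K_X^2.
\]
By Lemma \ref{l-chi}, only finitely many pairs $(h,P)$ occur.
Let $T$ be the disjoint union of the corresponding Hilbert schemes
$\operatorname{Hilb}^P_{\PP^h_{\Z}/\Z}$, and let $\mathcal X\to T$ be the universal family.
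The last assertion follows from Theorem \ref{t-vol}(1), or from (K2) in characteristic zero.
\end{proof}

\end{document}
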